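\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bounding Ricci curvature for the K\"ahler-Ricci flow]{Bounding Ricci curvature for the K\"ahler-Ricci flow on semistable torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ricci curvature stays bounded along the normalized K\"ahler-Ricci flow on a minimal K\"ahler manifold whose Iitaka fibration is semistable and has complex tori as general fibres. The bound holds across the singular fibres, in every dimension and every intermediate Kodaira dimension, and for every initial metric. If a singular fibre is present, the full curvature tensor grows at the exact rate $te^t$.
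\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g_0)$ be a compact K\"ahler manifold of complex dimension $n$ with semi-ample canonical bundle, and let $\pi:X\to X_{can}$ be its Iitaka fibration. The normalized K\"ahler-Ricci flow
\begin{equation}\label{nkrf}
\frac{\partial g}{\partial t}=-Ric(g)-g,\qquad g|_{t=0}=g_0
\end{equation}
exists for all time. Song and Tian \cite{ST} proved that its scalar curvature is uniformly bounded, and they asked whether the same is true of the Ricci curvature. We study this question when the flow collapses, so we assume throughout that $0<\kappa=\dim X_{can}<n$.

The fibration $\pi$ is called \emph{semistable} over a smooth point $y_0$ of $X_{can}$ if there are coordinates $y_1,\dots,y_\kappa$ centred at $y_0$ such that, in suitable coordinates at each point of the fibre,
$$y_l=\prod_{\nu\in S_l}z_\nu ,\qquad l=1,\dots,\kappa,$$
for disjoint nonempty sets $S_l$. When $\kappa=1$, this means that the fibre is a reduced divisor with normal crossings.

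\begin{theorem}\label{main1}
Suppose that $\pi$ is semistable over every point of $X_{can}$ and that its general fibre is a complex torus. Then there is $C=C(X,g_0)$ such that the solution of \eqref{nkrf} satisfies
$$|Ric(g(t))|_{g(t)}\le C\qquad\text{on }X\times[0,\infty).$$
If $\pi$ has a singular fibre, then for all large $t$,
$$C^{-1}te^t\le \sup_X|Rm(g(t))|_{g(t)}\le Cte^t .$$
\end{theorem}

Neither projectivity of $X$ nor rationality of the initial class is assumed. The estimates are local over the base, and the other fibres may be arbitrary.

\begin{theorem}\label{main2}
Suppose that the general fibre of $\pi$ is a complex torus and that $\pi$ is semistable over $y_0$. Then over every sufficiently small neighbourhood of $y_0$,
$$|Ric(g(t))|\le C,\qquad |Rm(g(t))|\le C(1+t)e^t .$$
If the fibre over $y_0$ is singular, the supremum of $|Rm(g(t))|$ over this neighbourhood is at least $C^{-1}te^t$ for large $t$.
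\end{theorem}

Away from the singular fibres, the Ricci bound is known. For torus fibres it follows from the work of Fong-Zhang \cite{FZ} and Hein-Tosatti \cite{HT}, which builds on \cite{GTZ}. For all Calabi-Yau fibres it is due to Hein-Lee-Tosatti \cite{HLT}, and Kong \cite{Ko} has added derivative estimates. The known global results include diameter and volume bounds \cite{GPSS} and Gromov-Hausdorff convergence \cite{LTZ}. Tosatti and Zhang \cite{TZ} showed that rational curves in the fibres force the full curvature to be unbounded. For finite time singularities, the scalar curvature bound proposed in \cite{ST} has been proved by Jian and Song \cite{JS}.

The singular fibres in Theorem \ref{main1} lie at infinite Weil-Petersson distance. The degenerations may have any rank, including the maximal one, and several of them may cross. Near such a fibre the flow is still collapsed after rescaling by $e^t$.

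For the unnormalized flow, Theorem \ref{main1} takes the form in which the question was posed.

\begin{corollary}\label{main3}
Let $X$ be as in Theorem \ref{main1}. Every solution of the K\"ahler-Ricci flow $\partial_tg=-Ric(g)$ on $X$ satisfies
$$|Ric(g(t))|\le C(1+t)^{-1},\qquad |Rm(g(t))|\le C\log(2+t).$$
\end{corollary}

Here is an outline of the proof, at time $s$ of the unnormalized flow. Put $L=\sqrt{\log s}$. The degenerate fibres have length about $L$, and their vanishing circles have length about $L^{-1}$. Up to a negligible error, the metric is invariant under a torus. In moment map coordinates it is close to a constant metric at all scales above $L^{-1}$. The deviations cannot simply be added over the scales, because their total effect on the Ricci curvature would be unbounded. We therefore compute their effect on the Ricci potential to first order. Above the scale $L$, the first order term has a favourable sign (Proposition \ref{upper}). Between $L$ and $L^{-1}$ it cancels, because the walls of the moment map are locally conical (Proposition \ref{lower}).

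The coordinates are those of the generalized Gibbons-Hawking ansatz \cite{Zh}. The underlying geometric picture comes from the Ooguri-Vafa metric, as used by Gross and Wilson \cite{GW}, and from its higher dimensional versions due to Y.~Li \cite{Li2} and Sun-Zhang \cite{SZ}. Those papers construct Ricci-flat metrics by gluing and perturbation, whereas our argument is an a priori estimate. The approximation by quadratic polynomials follows Caffarelli \cite{Ca}, and the use of bounded subharmonic functions to find an almost flat scale follows \cite{CCM}.

We do not settle the question of Song and Tian in general. Our proof needs both the torus action and semistability.

\section{Uniformization and symplectic coordinates}

From now on $\omega(t)$ denotes the \emph{unnormalized} flow, and $R$ its scalar curvature. As in \cite{ST}, write
$$\omega=\omega_0+t\chi+\ddbar\varphi,\qquad \dot\varphi=\log\frac{\omega^n}{(1+t)^\kappa\Omega},\qquad \varphi(0)=0,$$
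where $\chi=\ddbar\log\Omega$ is the pullback of a K\"ahler form on $X_{can}$. The estimates of \cite{ST} read
\begin{equation}\label{st}
|\dot\varphi|\le C,\qquad \tr_\omega\chi+|\nabla\dot\varphi|^2+|R|\le C(1+t)^{-1}.
\end{equation}

Let $y_0$ be as in Theorem \ref{main2} and let $\bD$ be a small polydisc around it, which we shrink when necessary. Put
$$\cX=\pi^{-1}(\bD),\qquad m=n-\kappa,\qquad \eta_l=\log|y_l|^2,\qquad T(y)=2+\sum_l|\eta_l| .$$
We first put $\cX$ in the form given by Mumford's construction \cite{Mu}.

\begin{lemma}\label{unif}
There are a compact torus $\bT$, acting holomorphically on $\cX$ by fibrewise translations, and a complex manifold $\cM$ with the following properties.
\begin{enumerate}
\item $\cM$ is the part over $\bD$ of a smooth toric variety, locally of finite type, with torus coordinates $(w_1,\dots,w_m,y_1,\dots,y_\kappa)$. Its toric divisors $D_\nu$, $\nu\in J_1\sqcup\dots\sqcup J_\kappa$, correspond to rays $(v_\nu,e_l)$, $\nu\in J_l$.
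\item $\cX$ and $\cM$ have a common unramified cover. Through it, a $\bT$-invariant tensor on $\cX$ defines a tensor on $\cM$. This tensor is invariant under the torus $T^m$ rotating $w$, and under the periods $w_a\mapsto q_a(y)w_a$, where each $q_a$ is a monomial times a unit.
\item The fields $Z_a=w_a\partial_{w_a}$ and the nowhere vanishing form $\Omega_0=d\log w\wedge dy$ are defined on $\cX$. The $T^m$-orbits are isotropic for the $\bT$-average $\bar\omega(t)$ of $\omega(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a section through a smooth point of the central fibre $X_0$, and let $\Lambda$ be the first homology of a smooth fibre. The monodromies are unipotent, and their logarithms satisfy $\mathcal N_l\mathcal N_{l'}=0$. Take a frame $\vartheta_1,\dots,\vartheta_m$ of the canonical extension of the Hodge bundle \cite{Sc}. By \cite{St}, applied at the general points of the discriminant, and by Hartogs' theorem, the $\vartheta_a$ are relative logarithmic one-forms on $\cX$, and their product generates $\pi_*K_{\cX/\bD}$ in codimension one. The zero divisor of this product is vertical and numerically trivial on fibres, so it is empty by Zariski's lemma. Hence the $\vartheta_a$ form a frame. The dual fields define a fibrewise action of $\mathbb C^m$, whose orbits are the strata of the fibres.

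The periods of $\gamma\in\Lambda$ are holomorphic on $\bD$, apart from the terms $(2\pi\sqrt{-1})^{-1}\log y_l\int_{\mathcal N_l\gamma}\vartheta$. So the lattice $\Lambda_1$ of invariant cycles gives an action of $\bT=\Lambda_{1,\mathbb R}/\Lambda_1$. Let $\Lambda_0$ be the saturation of $\sum\im\mathcal N_l$, and $k$ its rank. Then $\Lambda_0=\Lambda_1^\perp$ for the symplectic form defined by $[\omega_0]$. Choose a real Lagrangian subspace $\mathfrak a$ with $\Lambda_0\subset\mathfrak a\subset\Lambda_{1,\mathbb R}$. Since the limit mixed Hodge structure is polarized, the periods of $\mathfrak a$ span $\mathbb C^m$ also at $y=0$. Normalize the frame so that these periods are constant. Then $G=\mathbb C^m/\Lambda_0=(\mathbb C^*)^k\times\mathbb C^{m-k}$ acts on $\cX$.

At a point of $X_0$, consider the local vanishing cycle which rotates $z_\nu$ and $z_{\nu'}$ in opposite directions, where $\nu,\nu'\in S_l$. It is invariant. By the residue formula, the corresponding circle in $\bT$ fixes the point and acts with the same weights. The function $\bar\omega(K,K')$ is constant for $K,K'\in\operatorname{Lie}\bT$, so this cycle lies in $\Lambda_0$. Linearize these circles on a slice transverse to the stratum, and sweep the slice by $G$. This gives an \'etale equivariant map from a toric chart onto a neighbourhood of the stratum.

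Two sections through the same open stratum of $X_0$ differ by a holomorphic map $\bD\to G$. The standard sections through different open strata of one chart differ by monomials. As $X_0$ is connected, every chart is therefore a toric partial compactification of the cover $G\times(\bD\setminus\{y_1\cdots y_\kappa=0\})$. It follows that this cover extends to an unramified cover of $\cX$, in which the charts and their translates embed as open sets. Dividing it by a lattice in $\mathfrak a$ complementary to $\Lambda_0$ gives $\cM$.
\end{proof}

On the open torus of $\cM$, write $\bar\omega=\ddbar\phi(\xi,y)$ with $\xi_a=\log|w_a|^2$. The potential has a logarithmic pole with some coefficient $a_\nu$ along $D_\nu$. We choose it so that $\phi(t)-\phi(0)$ is a smooth function on $\cX$. The moment map $x=\partial\phi/\partial\xi$ gives a homeomorphism
$$(x,y):\cM/T^m\to\mathbb R^m\times\bD .$$
Let $\Phi(x,y)=x\cdot\xi-\phi$ be the partial Legendre transform, and set
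$$V_{ab}=\Phi_{x_ax_b},\qquad W_{i\bar j}=-\Phi_{y_i\bar y_j},\qquad F=\log\frac{\det W}{\det V}$$
off the discriminant. The matrices $V$ and $W$ are positive. A direct computation gives
\begin{equation}\label{gram}
\langle Z_a,Z_b\rangle=\langle\partial x_a,\partial x_b\rangle=V^{ab},\qquad \langle\partial x_a,dy_i\rangle=0,\qquad\langle dy_i,dy_j\rangle=W^{i\bar j}.
\end{equation}
Moreover $|\Omega_0|^2=e^{-F}$ and $Ric(\bar\omega)=-\ddbar F$. Up to a constant, the volume form pushes forward to $\det W\,dx\,dy$. For invariant functions,
\begin{equation}\label{lap}
\Delta f=V^{ab}f_{ab}+W^{i\bar j}f_{i\bar j}+\langle\partial F,\partial x_a\rangle f_a .
\end{equation}

As for any toric K\"ahler metric, locally
$$\Phi=-\sum_l\beta_l(x)\eta_l+O(1),\qquad \beta_l(x)=\max_{\nu\in J_l}(a_\nu-v_\nu\cdot x),$$
and $x(D_\nu)$ is the polyhedron on which $\nu$ attains the maximum. For fixed $x$, the function $-\Phi-\sum\beta_l\eta_l$ is bounded and plurisubharmonic off the discriminant. So it extends without mass on the discriminant, and $W$ is a closed current in $y$. Hence, as distributions,
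\begin{equation}\label{structure}
\partial_a\partial_bW_{i\bar j}+\partial_i\partial_{\bar j}V_{ab}=-\sum_l(\beta_l)_{ab}\,(\eta_l)_{i\bar j}.
\end{equation}

A period translates $x$ by a constant, and changes $\xi$ and $\phi$ by pluriharmonic functions. Fix $m$ periods whose translations generate a lattice in $\mathbb R^m$. The word \emph{periodic} will refer to this lattice. Then
\begin{equation}\label{quasi}
\Phi=\tfrac12\,x\cdot Q(y)x+x\cdot\xi_0(y)+\Phi_{per},\qquad Q=Q_0(y)-\sum_l\eta_lQ_l .
\end{equation}
Here $\Phi_{per}$ is periodic, $Q_0$ is pluriharmonic, and $\xi_0$ is pluriharmonic with logarithmic poles. Neither $Q$ nor $\xi_0$ depends on $t$. The functions $V,W,F$ are periodic. The mean of $V$ with respect to $dx$ is $Q$, and the mean of $V^{-1}$ with respect to $d\xi$ is $Q^{-1}$. Thus $Q>0$, the constant matrices $Q_l$ are semipositive, and $Q$ is uniformly equivalent to $I+\sum|\eta_l|Q_l$ on a small $\bD$.

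Finally, $\beta_l$ is the sum of $\frac12x\cdot Q_lx$, a linear function and a periodic function. Since $\beta_l$ is convex, the periodic part is constant along $\ker Q_l$. Hence the polyhedral decomposition defined by $\beta_l$ is periodic and is pulled back from $\mathbb R^m/\ker Q_l$, and the jumps of $\nabla\beta_l$ lie in $\im Q_l$.

\section{Symmetry and rough curvature estimates}

Let $s$ be a large time and $L=\sqrt{\log s}$. In this section we lose powers of $L$ freely. We use three known estimates.

First, by \cite{GPSS},
\begin{equation}\label{gpss}
\Vol B_{g(s)}(p,r)\ge C^{-1}(r/\sqrt s)^C\Vol(X,g(s)),\qquad r\le\sqrt s .
\end{equation}
Let $\mu_\tau$ be the conjugate heat kernel measure at time $s-\tau$ based at $(p,s)$. For $\tau\le s/2$ its density is at most $C/\Vol B_{g(s)}(p,\sqrt\tau)$, by \cite[Theorems 7.1 and 8.1]{Ba}. Therefore
\begin{equation}\label{heat}
\mu_\tau\le C(s/\tau)^C\,\Omega .
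\end{equation}

Second, we use Bernstein's estimate. Suppose that finitely many functions satisfy $|\nabla f_a|^2+|(\partial_t-\Delta)f_a|\le C\rho^{-2}$, and that the region where $t\le s$ and $\sum f_a^2+(s-t)\rho^{-2}<1$ is precompact. Then a solution $f$ of the heat equation on this region satisfies $|\nabla f|\le C\rho^{-1}\sup|f|$ where the same sum is less than $1/2$. Along the Ricci flow this requires no curvature bound.

Third, we use the interior estimates of Sherman and Weinkove \cite{SW}. If a K\"ahler-Ricci flow is $A$-equivalent to the Euclidean metric on a parabolic cylinder of radius $A^{-1}$, then each derivative of the metric is bounded by a power of $A$ on the cylinder of half the size.

\begin{lemma}\label{crude}
On $\cX$ we have $e^{-L^C}\omega_0\le\omega(s)\le e^{L^C}\omega_0$. Each derivative of $\omega(s)$ has a bound of the same form.
\end{lemma}

\begin{proof}
We combine a fibrewise estimate with the Schwarz lemma, as in \cite{Li1}. On a fibre $X_y$ off the discriminant, let $\omega_y$ be the flat metric in the class of $\omega_0$. Its volume is fixed and its diameter is at most $T(y)^C$. By \eqref{st}, $\omega^m\wedge\chi^\kappa\le C\Omega$. So the restrictions of both $\omega^m$ and $\omega_0^m$ are at most $T(y)^C\omega_y^m$. Yau's Moser iteration \cite{Ya} gives
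\begin{equation}\label{fibosc}
\osc_{X_y}\varphi\le T(y)^C .
\end{equation}

Let $\underline\varphi(y)$ be the restriction of $\varphi(s)$ to the section. It is bounded by $Cs$ and is $Cs\chi$-plurisubharmonic. Let $\varphi_1(y)$ be its supremum on the ball of radius $\delta$ about $y$. By the sub-mean value inequality, $\|\varphi_1-\underline\varphi\|_{L^2}\le Cs\delta^c$. Take for $\delta$ a large negative power of $s$. Since $\pi_*\Omega$ has density at most $T(y)^C$, \eqref{heat} and \eqref{fibosc} give
$$\int_{\cX}(\varphi_1-\varphi(s-1))_+\,d\mu_1\le L^C .$$
Also $\varphi(p,s)\le\varphi_1(p)+L^C$. To see this, apply the maximum principle on a disc of radius comparable to $\delta$ through $p$, on whose boundary $T(y)\le C\log s$.

Set $\varphi_2=\max(\varphi_1-C_2s|y-y(p)|^2,-C_1s)$. For $C_2\gg C_1\gg1$, it extends by a constant to a $Cs\chi$-plurisubharmonic function on $X$. By \eqref{st}, $(\partial_t-\Delta)(\varphi-\varphi_2)\ge\tr_\omega\omega_0-C$ on $[s-1,s]$. The Schwarz lemma then gives
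$$(\partial_t-\Delta)\big(\log\tr_\omega\omega_0-C_3(\varphi-\varphi_2)\big)\le C$$
for large $C_3$. Integrate against the heat kernel. Jensen's inequality and \eqref{heat} give $\int\log\tr_\omega\omega_0\,d\mu_1\le C\log s$, and so $\log\tr_\omega\omega_0(p,s)\le L^C$. The rest follows from \eqref{st} and \cite{SW}.
\end{proof}

\begin{lemma}\label{symm}
On $\cX$ we have $|Z_a|_{\omega(s)}\le L^C$. The difference $\omega-\bar\omega$, and each of its derivatives, is $O(\exp(-s^{1/5}))$ at time $s$.
\end{lemma}

\begin{proof}
The function $|Z_a|^2$ is a subsolution of the heat equation. Its Haar mean on $X_y$ is $Q^{aa}\le C$, so $\int_\cX|Z_a|^2\Omega\le C$. Let $\lambda$ be a large power of $L$ and $\tau=s\lambda^{-2}$. On $\{|y-y(p)|<c\}\times[s-\tau,s]$, the function
$$\exp\big(\lambda(|y-y(p)|^2-c^2/2)+C\lambda^2(t-s+\tau)/s\big)$$
is a supersolution by \eqref{st}. It dominates $|Z_a|^2$ on the lateral boundary by Lemma \ref{crude}. Hence $|Z_a|^2(p,s)\le1+\int_\cX|Z_a|^2d\mu_\tau\le L^C$, by \eqref{heat}.

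The sheaf $R^1\pi_*\mathcal O_\cX\cong R^1\pi_*K_\cX$ is torsion free \cite{Ta}, so $\bT$ acts trivially on $H^1(\cX,\mathcal O)$. For $K\in\operatorname{Lie}\bT$, the $(0,1)$-part of $\iota_K(\omega_0-\bar\omega_0)$ is therefore $\bar\partial$-exact. Thus $\mathcal L_K\omega_0=\ddbar f_0$, where $f_0$ has mean zero on every $\bT$-orbit. The function $f=f_0+K\varphi$ also has mean zero, and
$$\mathcal L_K\omega=\ddbar f,\qquad \Delta f=K\dot\varphi=\partial_tf .$$
The orbits have diameter at most $L^C$. Apply Bernstein's estimate with $\rho=s^{1/4}$ and with the functions $\rho^{-1}\sqrt s\,(y_l-y_l(p))$. It shows that $|f(p,s)|$ is at most $L^Cs^{-1/4}$ times the supremum of $|f|$ on the corresponding region. We can iterate this $cs^{1/4}$ times without leaving $\cX\times[s/2,s]$. Interpolation with Lemma \ref{crude} finishes the proof.
\end{proof}

We can now pass freely between $\omega$ on $\cX$ and $\bar\omega$ on $\cM$. In particular, at time $s$,
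\begin{equation}\label{basic}
W\ge C^{-1}sI,\qquad|F-\kappa\log s|\le C,\qquad|\nabla F|\le Cs^{-1/2}.
\end{equation}
Moreover, for each $y$ a fundamental domain in $x$ has diameter at most $L^C$ in $\cM/T^m$. When $T(y)\le L^C$ this follows from \eqref{quasi}, convexity and the bound for $Z_a$. For the other $y$ it follows by Lemma \ref{crude}.

\begin{proposition}\label{rough}
On $\cX$, at every large time $s$, we have $|Rm|\le L^C$ and $|Ric|\le s^{-1/3}$.
\end{proposition}

\begin{proof}
Work on $\cM$, with $x(p,s)$ in a fixed fundamental domain. Consider the region
$$\mathcal U=\{|x-x(p,s)|<c,\ \ \sqrt s\,|y-y(p)|<1,\ \ s-1\le t\le s\}.$$
We have $|\nabla x|+|(\partial_t-\Delta)x|\le L^C$, so Bernstein's estimate is available here. If $c$ is small, the divisors meeting a slightly larger region all belong to one cone of the fan. Let $z_1,\dots,z_n$ be monomial coordinates on a toric chart containing this region, with $y_l=\prod_{\nu\in S_l}z_\nu$. By \eqref{quasi} and convexity, $|\xi|\le CT(y)$. Hence $|z_\nu|\le e^{L^C}$ on $\mathcal U$; near the discriminant we use the maximum principle on small discs, as before.

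Suppose that $\sqrt s\,|y_l(p)|\le2$. For $\nu\in S_l$, let $f_\nu$ solve the heat equation on $\mathcal U$ with parabolic boundary values $\log(|z_\nu|^2+e^{-L^{C'}})$, where $C'$ is large. By the maximum principle,
$$\log|z_\nu|^2\le f_\nu,\qquad|f_\nu|\le L^C,\qquad\sum_{\nu\in S_l}f_\nu\le\log(C/s).$$
For this $l$ we take the functions $z_\nu\exp(-f_\nu(p,s)/2)$, $\nu\in S_l$. For each other $l$ we take $\sqrt s\,(y_l-y_l(p))$, together with $\log z_\nu$ for all but one $\nu\in S_l$. For the remaining indices we take $\log z_\nu$. These logarithms have real parts bounded by $L^C$.

By Bernstein's estimate, $|\nabla f_\nu|\le L^C$ on a smaller region. Add the functions $f_\nu-f_\nu(p,s)$ to those defining the region, and apply the estimate again. On the resulting region $\mathcal U'$, our $n$ holomorphic functions have gradients at most $L^C$. Their Jacobian has norm at least $cs^{\kappa/2}|\Omega_0|\ge c'$. So they are local coordinates in which the metric is $L^C$-equivalent to the Euclidean one.

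In these coordinates, the functions defining $\mathcal U'$ are $L^C$-Lipschitz in space, and they solve parabolic equations with ellipticity and right hand side bounded by $L^C$. Quadratic barriers show that $\mathcal U'$ contains a coordinate cylinder of radius $L^{-C}$ at $(p,s)$. By \cite{SW}, each derivative of the curvature is bounded by a power of $L$. Since $|R|\le C/s$, interpolation gives $|Ric|^2=(\partial_t-\Delta)R\le s^{-2/3}$.
\end{proof}

\section{Metric estimates}

In this section and the next, we fix a point $p$, a large time $s$ and a large number $N\le s^{2/3}$. We put $r_0=\sqrt{s/N}$ and assume that
\begin{equation}\label{assume}
|Ric|\le8r_0^{-2}\qquad\text{on }\{|y-y(p)|\le C_0N^{-1/2}\}\times[s-r_0^2,s].
\end{equation}
By \eqref{st}, we can fix $C_0$ so that this set contains $B(p,10r_0)$. All constants are independent of $p$, $s$ and $N$.

We work with $\bar\omega(s)$ and with $T^m$-invariant functions. Let $B_r$ be the ball about $p$ in $\cM/T^m$, and $dv$ the volume measure. For $r\le r_0$, volume doubling, the Poincar\'e inequality and the Cheng-Yau estimate pass to the quotient (see \cite{GKMS}). So do their consequences, such as the mean value and weak Harnack inequalities. None of these needs a lower volume bound.

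Write $A=\diag(V,W)$ and $h=A^{-1}$. By \eqref{gram}, for a constant covector $b$ in either block, $h(b,b)$ is the squared norm of a holomorphic vector field or one-form. Hence
\begin{equation}\label{subh}
\Delta\,h(b,b)\ge-Cr_0^{-2}h(b,b).
\end{equation}

Given $r$ and a constant matrix $A_r=\diag(V_r,W_r)$, the \emph{normalized coordinates} are
$$\zeta=r^{-1}A_r^{1/2}(x-x(p),\,y-y(p)).$$
When we use them, we divide the metric, the potentials and the $\beta_l$ by $r^2$, we express $A$ and $h$ in the new coordinates, and we take $dv=\det W\,d\zeta$. The flat Laplacian is $\Delta_0=\Delta_x+\Delta_y$, where $\Delta_y=\sum\partial_i\partial_{\bar i}$. The word \emph{radial} refers to its Euclidean metric. We measure flatness by
$$\gamma=\fint_{B_r}|h-I|\,dv+\frac{r+L}{r_0}.$$

\begin{lemma}\label{start}
For every $\delta>0$ there are $C_\delta$, a radius $r_1\ge r_0(\log N)^{-C_\delta}$ and a matrix $A_{r_1}$ for which $\gamma\le\delta$. The eigenvalues of $V_{r_1}$ and of $W_{r_1}/s$ lie between $C^{-1}$ and $(\log N)^{C}$.
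\end{lemma}

\begin{proof}
The mean of $V^{-1}$ on each fundamental domain is bounded, and these domains are much smaller than $r_0$. So \eqref{subh} gives $V^{-1}\le C$ on $B_{r_0}$. We also have $sW^{-1}\le C$.

Let $s^{1/7}\le r\le r_0$. By \eqref{gpss}, the image of $B_{r/2}$ in $\bD$ contains a point $y$ with $T(y)\le C\log(\sqrt s/r)$. Over it there is a point of $B_r$ where $\det V\le\det Q(y)\le CT(y)^m$. By \eqref{basic}, the same bound holds there for $\det(W/s)$.

Consider the norms $\sup_{B_r}V^{-1}(b,b)^{1/2}$ and $\sup_{B_r}(sW^{-1})(b,b)^{1/2}$ on the two blocks. The product of the volumes of their unit balls is monotone in $r$, and it lies between $C^{-1}$ and $(\log(\sqrt s/r))^C$. Start at $r=\delta'r_0$ and divide $r$ repeatedly by $4$. Within $C_{\delta'}\log\log N$ steps we find $r_1$ such that the norms for $r_1$ and $4r_1$ agree up to a factor $1+\delta'$. By \eqref{subh} and the weak Harnack inequality, $h(b,b)$ is then $L^1$-close to its supremum on $B_{r_1}$, with relative error $C\delta'$, for every $b$. Take for $A_{r_1}^{-1}$ the mean of $h$.
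\end{proof}

In normalized coordinates, define the matrix valued measure
$$S=\sum_l\diag\big(D^2\beta_l\,\Delta_y\eta_l,\ \ \Delta_x\beta_l\,(\eta_l)_{i\bar j}\big).$$
Error terms involving a test function may depend on finitely many of its derivatives.

\begin{lemma}\label{linear}
There are $c,\epsilon>0$ such that the following holds when $\gamma$ is small. On $B_{r/2}$ we have $h\le2I$. The ball $\bB=\{|\zeta|<c\}$ lies in $B_{r/4}$, and $C^{-1}\le\int_{B_{r/2}}dv\le C$. With $e=\gamma^{1+\epsilon}+(r+L)/r_0$, for every $\psi\in C_c^\infty(\bB)$,
\begin{align}
\int A\,\Delta_0\psi\,d\zeta&=-\int\psi\,S+O(e),\label{linA}\\
\int\psi\,\Delta h\,dv&=\int\psi\,S+O(e).\label{linh}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{subh} and the mean value inequality, $h\le(1+C\gamma)I$ on $B_{3r/4}$. The weak Harnack inequality then gives $\|h-I\|_{L^{1+\epsilon}(B_{r/2})}\le C\gamma$, for the averaged norm. Hence
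\begin{equation}\label{square}
\fint_{B_{r/2}}|h-I|^2dv\le C\gamma^{1+\epsilon}.
\end{equation}
By \eqref{basic}, $\det V$ and $\det W$ are comparable. Since $A\ge I/2$, we obtain
\begin{equation}\label{measures}
|A|\,d\zeta\le C\,dv,\qquad|dv-d\zeta|\le C|h-I|\,dv .
\end{equation}
As $\zeta$ is injective and Lipschitz, $\int_{B_{r/2}}dv\le C$.

Take a metric ball of normalized radius $\rho$ centred in $B_{r/4}$, and let $\gamma$ be small in terms of $\rho$. Apply the Euclidean $L^1$ Sobolev inequality to a Lipschitz cutoff function of this ball. By \eqref{measures} and doubling, the Lebesgue measure $\mathsf v$ of its image satisfies $\mathsf v^{1-1/d}\le C\mathsf v/\rho$, where $d=m+2\kappa$. So $\mathsf v\ge c'\rho^d$.

Now take $J$ equally spaced metric spheres about $p$ inside $B_{r/4}$. If all of them met $\{|\zeta|<1/J\}$, we would obtain $J$ disjoint sets of measure at least $c''J^{-d}$ inside $\{|\zeta|<C/J\}$. This is impossible for a fixed large $J$. The connected set $\{|\zeta|<1/J\}$ thus misses one of the spheres, and so it lies in $B_{r/4}$.

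The set where $|h-I|>1/2$ has $dv$-measure $O(e)$. Using \eqref{measures} on this set and Taylor's formula elsewhere, we find that both
$$A+h-2I\qquad\text{and}\qquad\tr V-\tr W-\text{const}$$
are $O(e)$ in $L^1(\bB,d\zeta)$. For the second we also use the gradient bound for $F$. Since $V$ is a Hessian and $W$ is closed, $\partial_a\partial_b\tr V=\Delta_xV_{ab}$ and $\partial_i\partial_{\bar j}\tr W=\Delta_yW_{i\bar j}$. The two traces of \eqref{structure} now give \eqref{linA}. Finally, by \eqref{lap}, \eqref{square} and \eqref{measures},
$$\int(h-I)\Delta\psi\,dv=-\int(A-I)\Delta_0\psi\,d\zeta+O(e),$$
which gives \eqref{linh}.
\end{proof}

We choose a small $\theta$, then a small $\delta$ in Lemma \ref{start}, and then a large $K$. Set
$$r_j=\theta^{j-1}r_1,\qquad T_j=\log(\sqrt s/r_j),\qquad \sigma_j=\frac1{T_j}+\frac1{Lr_j}+2^{-j}.$$
We call $r_j$ an \emph{upper scale} if $r_j\ge KL$, and a \emph{lower scale} if $K/L\le r_j<KL$. The sum of $\sigma_j^{1+\epsilon}$ over all these scales is bounded. On the lower scales $\sigma_j\le C/(Lr_j)$, so there the sum of the $\sigma_j$ themselves is bounded.

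\begin{proposition}\label{flat}
At every upper or lower scale there is a matrix $A_j=\diag(V_j,W_j)$ whose flatness $\gamma_j$ is as small as we wish, and
$$\gamma_j\le C\sigma_j,\qquad|A_{j+1}-A_j|_{A_j}\le C\gamma_j .$$
Moreover
\begin{equation}\label{size}
C^{-1}I\le V_j\le CL^2I,\qquad V_j\ge C^{-1}T_jQ_l\quad\text{if }y_l\text{ vanishes somewhere on }B_{r_j}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $j$, and first consider \eqref{size}. At an upper scale, the preceding step, or Lemma \ref{start} when $j=1$, shows that a fundamental domain in $x$ is much smaller than $\bB$. Since $V$ is $L^1$-close to $V_j$, the matrix $V_j$ is within a factor $2$ of the mean of $Q$ over a ball in the normalized $y$-coordinates. By \eqref{basic}, the width of this ball in each $y_l$ lies between $s^{-1}$ and $Cr_j/\sqrt s$. This gives \eqref{size}, with constants that do not depend on the preceding step. At the lower scales, the sum of the preceding $\gamma_i$ in that range is at most $C/K+o(1)$. So $A_j$ changes by a factor less than $2$, and \eqref{size} persists.

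Next we bound $S$. Only those $l$ for which $\{y_l=0\}$ meets $\bB$ contribute. By \eqref{size}, the jumps of $\nabla\beta_l$ have squared $V_j^{-1}$-norm at most $C/T_j$. In the original $x$-coordinates, the projection of $\bB$ is an ellipsoid containing a ball of radius $cr_j/L$. The walls have mean density at most $C(1+L/r_j)$ in it. Hence
\begin{equation}\label{source}
|S|(\bB)\le CT_j^{-1}(1+L/r_j)\le C\big(T_j^{-1}+(Lr_j)^{-1}\big).
\end{equation}
By \eqref{subh} and \eqref{linh}, the $L^1$ norm of $\Delta h$ on a metric ball of fixed normalized size is at most $C(|S|(\bB)+e)$. Up to an error of this size in $L^1$, $h$ equals its harmonic replacement. The gradient of the latter is at most $C(\gamma_j+|S|(\bB))$ near $p$. Let $A_{j+1}^{-1}$ be the mean of $h$ on $B_{r_{j+1}}$. Then
$$\gamma_{j+1}\le C\theta\gamma_j+C_\theta\Big(\gamma_j^{1+\epsilon}+\frac1{T_j}+\frac1{Lr_j}+\frac{r_j+L}{r_0}\Big).$$
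We have $T_j\ge\frac12\log N$ and $Lr_j\ge K$. So the induction closes with our choice of constants.
\end{proof}

\section{Estimates for the Ricci potential}

Let $U=sF$. Then
$$s\,Ric(\bar\omega)=-\ddbar U,\qquad|\nabla U|\le C\sqrt s,\qquad|\Delta U|\le C .$$
By \eqref{assume}, $|(\partial_t-\Delta)R|\le Cr_0^{-4}$. Compare $R$ with its caloric replacements on the regions of Bernstein's estimate, for $\rho=2^{-i}r_0$. Summing the gradients of the successive differences gives $|\nabla R|\le Cr_0^{-3}$. Thus
\begin{equation}\label{lip}
|\nabla\Delta U|\le CN/r_0\qquad\text{on }B_{r_0}.
\end{equation}
Put $\varpi_j=\sum_{i\le j}2^{i-j}\osc_{B_{r_i}}\Delta U$. Then
\begin{equation}\label{dini}
\sum_j\varpi_j\le C\log N,\qquad\varpi_j\le CL^{-2}\log N\quad\text{if }r_j\le L^2 .
\end{equation}
The second bound is trivial when $N\ge s^{1/6}$. Otherwise $\varpi_j$ is bounded by a negative power of $s$.

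In the normalized coordinates at scale $r_j$, let $q_j$ be a best $L^1(B_{r_j/2})$ approximation of $U$ by a real polynomial of degree at most two. Let $E_j$ be the error. Pluriharmonic polynomials in $y$ play no role, so $|D^2q_j|$ will denote the norm of the second order part modulo such polynomials. Let $c_j=r_j\partial_xq_j(0)$, which is the slope in the $x$-directions before rescaling. Define
$$M_j=\log N+\max_{i\le j}\Big(E_i+|D^2q_i|+\frac{|c_i|}{r_i+L}\Big).$$
The gradient bound for $U$ gives
\begin{equation}\label{initial}
M_1\le\log N+C\sqrt s/r_1\le\sqrt N(\log N)^C .
\end{equation}

\begin{lemma}\label{campanato}
After decreasing $\epsilon$, we have at every scale
\begin{gather}
E_{j+1}\le C(\sigma_jM_j+\varpi_j),\label{excess}\\
\sup_{B_{r_j/4}}|U-q_j|\le C(\sigma_j^\epsilon M_j+\varpi_j).\label{sup}
\end{gather}
Moreover, for $\psi\in C_c^\infty(\bB)$,
\begin{equation}\label{bilap}
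\int U\Delta_0^2\psi\,d\zeta=-\int\psi\,\langle D^2q_j,S\rangle+O(\sigma_j^{1+\epsilon}M_j+\varpi_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lap} and \eqref{basic}, there is a constant $a$ such that
\begin{equation}\label{eqU}
\Delta(U-q_j)=a-\langle D^2q_j,h-I\rangle+O\Big(\frac{r_j+L}{r_0}M_j+\varpi_j\Big).
\end{equation}
Testing against a cutoff function gives $|a|\le CE'$, where $E'=E_j+\gamma_jM_j+\varpi_j$.

Subtract the solution of the Dirichlet problem for the nonconstant terms. This changes $U-q_j$ by $O(\gamma_jM_j+\varpi_j)$ in $L^1$. What remains has constant Laplacian, so its size and gradient on $B_{r_j/4}$ are at most $CE'$. After division by $E'$, it is bounded in $W^{1,1}(\bB,d\zeta)\cap L^\infty$ by \eqref{measures}, and its flat Laplacian is weakly constant up to $O(\gamma_j)$. By compactness, when $\gamma_j$ is small it is as close as we wish in $L^1$ to a bounded function with constant flat Laplacian. Taylor's formula for that function gives, for small $\theta$,
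$$E_{j+1}\le\tfrac14E_j+C(\gamma_jM_j+\varpi_j).$$
This implies \eqref{excess}, and also $E_j\le C(\sigma_jM_j+\varpi_j)$. Since $h-I$ is bounded, its $L^{2n}$ norm is at most $C\gamma_j^{1/2n}$. Moser iteration applied to \eqref{eqU} gives \eqref{sup}.

Now integrate \eqref{eqU} against $\Delta_0\psi\,dv$, and integrate by parts. On the left, replacing $\Delta$ and $dv$ by $\Delta_0$ and $d\zeta$ costs $C\gamma_j\sup|U-q_j|$. The constant $a$ contributes $O(\gamma_j|a|)$. As in the proof of Lemma \ref{linear}, we may replace $-(h-I)\,dv$ by $(A-I)\,d\zeta$ at the cost $O(eM_j)$. Then \eqref{linA} gives \eqref{bilap}.
\end{proof}

Fix a radial function $\rho\in C_c^\infty(\bB)$ with $\int\rho=1$ and $\int|\zeta|^2\rho=0$. Let $\rho_\theta=\theta^{-d}\rho(\cdot/\theta)$. The difference is radial, and its zeroth and second moments vanish. Hence
$$\rho_\theta-\rho=\Delta_0^2\Psi$$
for a radial $\Psi\in C_c^\infty(\bB)$. At scale $r_j$ define
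$$\hat W_j=\int W\rho\,d\zeta,\qquad \hat H_j=\int U_{y\bar y}\,\rho\,d\zeta,\qquad\hat c_j=r_j\int U_x\,\rho\,d\zeta,$$
where the derivatives are distributional. We regard these as tensors in the original coordinates, so that different scales can be compared. They differ from $W_j$, $(q_j)_{y\bar y}$ and $c_j$ by $O(\gamma_j)$, $O(E_j)$ and $O(r_jE_j)$ respectively.

In the coordinates of scale $r_j$, the kernel used at scale $r_{j+1}$ is $\rho_\theta$ plus an even function of mean zero and size $O(\gamma_j)$. Neglecting the latter changes the three quantities by $O(\gamma_j^2)$, $O(\gamma_jE_j)$ and $O(r_j\gamma_jE_j)$.

We also need to control the angles between the components of the discriminant. For a positive Hermitian matrix in the original coordinates $y_l$, put $\Theta(W)=\prod_lW_{l\bar l}/\det W\ge1$.

\begin{proposition}\label{upper}
At all upper and lower scales, $M_j\le CM_1$ and $\Theta(W_j)\le(\log N)^C$.
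\end{proposition}

\begin{proof}
Consider an upper scale. The function $U$ is periodic, and a fundamental domain has normalized size $O(L/r_j)$. Compare $q_j$ with its translates by $m$ almost orthogonal periods of normalized length about $c/4$. This gives
\begin{equation}\label{period}
|c_j|/r_j+|(q_j)_{xx}|+|(q_j)_{xy}|\le CE_j .
\end{equation}
So only $(q_j)_{y\bar y}$ matters in \eqref{bilap}.

Suppose that $\{y_l=0\}$ meets $\bB$. Against a test function, we may replace the periodic measure $\Delta_x\beta_l$ by its mean $k_l\ge0$, with error $O(L/r_j)$. In normalized coordinates, $(\eta_l)_{y\bar y}=P_l\,\Delta_y\eta_l$, where $P_l$ is the orthogonal projection of rank one determined by $dy_l$. Set
$$b_l=k_l\int\eta_l\,(\rho-\rho_\theta)\,d\zeta=O(\sigma_j),$$
and set $b_l=0$ for the other $l$. Apply \eqref{linA} with $\psi=\Delta_0\Psi$, and \eqref{bilap} with $\psi=\Psi_{y\bar y}$. We obtain
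\begin{align}
\hat W_{j+1}-\hat W_j&=\sum_lb_lP_l+O(\tau_j),\label{dW}\\
\hat H_{j+1}-\hat H_j&=\sum_lb_l\tr(\hat H_jP_l)\,P_l+O(\tau_jM_j+\varpi_j),\label{dH}
\end{align}
where $\tau_j=\sigma_j^{1+\epsilon}+L/r_j$. The sum of the $\tau_j$ over the upper scales is bounded.

If the hyperplane $\{y_l=0\}$ passes through the origin, then $b_l=k_l\log\theta^{-2}$. By continuity, $b_l\ge0$ whenever it passes close enough to the origin. Its normalized distance grows by a factor at least $(2\theta)^{-1}$ at each step. Hence all the $b_l$ are nonnegative, except at a bounded number of scales.

By \eqref{dW} and \eqref{dH}, the first order change of $|\hat H|^2_{\hat W}$ is
$$2\sum_lb_l\Big(\big(\tr(\hat HP_l)\big)^2-\tr(\hat H^2P_l)\Big).$$
This is nonpositive when $b_l\ge0$. Increasing $\tau_j$ by $1$ at the exceptional scales, we get
$$|\hat H_{j+1}|_{\hat W_{j+1}}\le|\hat H_j|_{\hat W_j}+C(\tau_jM_j+\varpi_j).$$
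The other terms in $M_{j+1}$ are controlled by \eqref{period} and \eqref{excess}, and $C\sigma_j\le1/2$ after a bounded number of steps. So \eqref{dini} and the discrete Gronwall inequality give $M_j\le CM_1$ at the upper scales.

Adding $b_lP_l$ to $W$ increases $\log\det W$ by $b_l$, to first order. In the original coordinates it changes only the entry $W_{l\bar l}$, and it increases the logarithm of this entry by $b_l/(W_{l\bar l}W^{l\bar l})\le b_l$. Thus $\log\Theta(\hat W_j)$ increases by at most $C\tau_j$ at each step. Lemma \ref{start} gives the initial bound.

At the lower scales, $D^2q_j$ changes by $O(E_j+E_{j+1})$, the slope $c_j$ by $r_j$ times this amount, and $A_j$ by $O(\sigma_j)$. Here $\sum\sigma_j\le C$, so both bounds persist by \eqref{excess}.
\end{proof}

At the last scale, the linear term of $q_j$ has normalized size $L|c_j|$. So we must show that $c_j=O(M_1/L)$. By \eqref{excess}, each lower scale could change $c_j$ by this much, and there are about $\log L$ of them.

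\begin{proposition}\label{lower}
At every lower scale, $|c_j|\le CM_1/L$.
\end{proposition}

\begin{proof}
At the last upper scale, \eqref{period}, \eqref{excess} and \eqref{dini} give $|c_j|\le CM_1/L$ and $|(q_j)_{xx}|\le CM_1/L^2$. At the lower scales, $E_j\le CM_1/(Lr_j)$. Summing, we get $|(q_j)_{xx}|\le CM_1/(Lr_j)$. So again only $H=(q_j)_{y\bar y}$ matters in \eqref{bilap}.

The function $\Psi_l(x)=\int\Psi\,\Delta_y\eta_l\,dy$ is radial in $x$ and has bounded derivatives. Apply \eqref{bilap} with $\psi=\Psi_x$, and integrate by parts. This gives
\begin{equation}\label{dc}
\hat c_{j+1}-\hat c_j=-r_j\sum_l\tr(HP_l)\int\nabla\beta_l\,\Delta_x\Psi_l\,dx+O\big(r_j\sigma_j^{1+\epsilon}M_1+r_j\varpi_j\big).
\end{equation}
The error is at most $CM_1L^{-1}\big((Lr_j)^{-\epsilon}+r_j/L\big)$. Its sum over the lower scales is at most $CM_1/L$.

Fix an index $l$ which contributes at some lower scale. By \eqref{size}, the metric induced by $V_j$ on $\mathbb R^m/\ker Q_l$ is uniformly equivalent to $L^2$ times a fixed metric. In this metric the polyhedra of $\beta_l$ have bounded shape and size about $L$. In normalized coordinates, $\nabla\beta_l$ oscillates by at most $C/(Lr_j)$ on the support of $\Psi_l$.

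Let $d_0,\dots,d_m$ be the distances from $x(p)$ to the skeleta of the decomposition, measured with $V_j$ at the last upper scale. Discard the boundedly many scales for which $r_j$ is comparable to $L$ or to one of the $d_i$. At each remaining scale, take the smallest skeleton which comes within distance $r_j$ of $x(p)$. Let $x^*$ be its nearest point, at distance $d_i\le r_j$. The next smaller skeleton is far away, so $\nabla\beta_l$ is homogeneous of degree zero about $x^*$ on a ball whose radius is a large multiple of $r_j$.

A function which is homogeneous of degree zero integrates to zero against a radial function of mean zero with the same centre. Moving the centre of $\Delta_x\Psi_l$ to $x^*$, we see that the $l$-th term of \eqref{dc} is at most $CM_1L^{-1}d_i/r_j$. These terms form finitely many geometric series, and each discarded scale contributes at most $CM_1/L$. Since $|c_j-\hat c_j|\le Cr_jE_j\le CM_1/L$, the proposition follows.
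\end{proof}

\section{Proof of the main theorems}

Let $r_*$ be the last lower scale, so that $r_*$ is comparable to $L^{-1}$. We show that the metric is regular at this scale.

\begin{lemma}\label{chart}
Under the assumption \eqref{assume}, there are $n$ holomorphic functions on the universal cover of $B(p,r_*/8)$ whose gradients are at most $CL$ and whose Jacobian has norm at least $L^n(\log N)^{-C}$.
\end{lemma}

\begin{proof}
At each scale, the subharmonic function $\eta_l$ is within a constant of its supremum over $B_{r_j/2}$ on a definite fraction of $\bB$. By the weak Harnack inequality, its mean oscillation and the normalized mass of $\Delta\eta_l$ on $B_{r_j/3}$ are bounded.

Let $\bar r$ be the last upper scale and $\diag(\bar V,\bar W)$ its matrix. All the later matrices are uniformly equivalent to this one. Put
$$\xi'=\xi-Q(y)x(p)-\xi_0(y)=Q(y)(x-x(p))+\partial_x\Phi_{per}.$$
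We claim that if $|b|_{\bar V}\le CL$, then $b\cdot\xi'$ has bounded residues and bounded mean oscillation on $B_{r_*/3}$.

This function is pluriharmonic, with logarithmic poles along the $D_\nu$. If $\nu\in J_l$ and $D_\nu$ meets $B_{\bar r/2}$, the residue of $\xi'$ along $D_\nu$ is a bounded vector in $\im Q_l$, by \eqref{quasi} and \eqref{size}. Its $\bar V^{-1}$-norm is at most $C/L$. Hence the residues of $b\cdot\xi'$ are bounded, and
$$|\Delta(b\cdot\xi')|\le C\sum_l\Delta\eta_l .$$
Next, $Q\le C\Xi\,\bar V$ on $B_{\bar r/3}$, where $\Xi=1+\sum|\eta_l-\fint\eta_l|$ has bounded mean. Periodicity and $D_x^2\Phi_{per}\ge-Q$ give $|b\cdot\partial_x\Phi_{per}|\le C|b|_Q|Q|^{1/2}$. Therefore $|b\cdot\xi'|\le C\Xi L^2$.

On $B_{\bar r/3}$, write $b\cdot\xi'$ as a harmonic function plus a Green potential. The harmonic function has gradient at most $CL$ near $p$, so its oscillation at scale $r_*$ is bounded. The mean oscillations $o_j$ of the Green potential are bounded at scale $\bar r$. By harmonic replacement they satisfy $o_{j+1}\le\frac12o_j+C$. This proves the claim.

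By \eqref{size}, the differences of the affine functions defining the relevant $\beta_l$ vary by $O(L^{-2})$ on $B_{r_*/2}$. So the divisors meeting this ball belong to a single cone of the fan. Let $I$ be the set of indices $l$ which occur. For each $l\in I$ choose one of these divisors $D_{\nu_l}$ with $\nu_l\in J_l$. For the other divisors, the vectors $u_\nu=v_\nu-v_{\nu_l}\in\im Q_l$ are independent and come from a finite list. Let $k'$ be their number.

Choose bounded vectors $b_\nu$ dual to the $u_\nu$. Choose also a $\bar V$-orthogonal basis $b'_1,\dots,b'_{m-k'}$ of the annihilator of the $u_\nu$, with $|b'_i|_{\bar V}=L$. For each of these $m$ vectors, subtract from $b\cdot\xi'$ the bounded multiples of $\eta_l$, $l\in I$, which cancel its residues along the $D_{\nu_l}$. From $b_\nu$ we obtain $\log|z_\nu|^2$, where $z_\nu$ is a defining function of $D_\nu$. From $b'_i$ we obtain the real part of a holomorphic function $f_i$. Define $z_{\nu_l}$ by $\prod z_\nu=y_l$, where the product runs over our divisors in $J_l$. Our $n$ functions are
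$$z_\nu\exp\Big(-\fint_{B_{r_*/3}}\log|z_\nu|\Big),\qquad f_i,\qquad L(\bar W^{l\bar l})^{-1/2}(y_l-y_l(p))\quad(l\notin I).$$
By the claim, the mean value inequality and the gradient estimate, their gradients are at most $CL$ on $B_{r_*/8}$.

Their Jacobian is a constant multiple of $\Omega_0$. We have $\bar V^{-1}(u_\nu,u_\nu)\le CL^{-2}$, and so
$$|\det(b_\nu,b'_i)|^2\det\bar V=\frac{L^{2(m-k')}}{\det\big(\bar V^{-1}(u_\nu,u_{\nu'})\big)}\ge cL^{2m}.$$
For $l\in I$ we have $|y_l|^2\le CL^{-2}\bar W^{l\bar l}$ on $B_{r_*/2}$. Also $|\Omega_0|^2\ge c\det\bar V/\det\bar W$. Thus the squared norm of the Jacobian is at least
$$\frac{cL^{2n}}{\det\bar W\prod_l\bar W^{l\bar l}}\ge cL^{2n}\Theta(\bar W)^{-\kappa}.$$
We conclude by Proposition \ref{upper}.
\end{proof}

\begin{proposition}\label{improve}
Under the assumption \eqref{assume},
$$s|Ric|(p,s)\le\sqrt N(\log N)^C,\qquad|Rm|(p,s)\le L^2(\log N)^C .$$
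\end{proposition}

\begin{proof}
Lemma \ref{chart} gives an immersed coordinate ball of radius $(\log N)^{-C}$ about $p$, on which $L^2\bar\omega(s)$ is $(\log N)^C$-equivalent to the Euclidean metric. By Lemma \ref{symm} and Proposition \ref{rough}, the same holds for $L^2\omega(t)$ when $s-L^{-2}\le t\le s$. By \cite{SW}, the derivatives of the rescaled metric are bounded by powers of $\log N$. This gives the second estimate.

By \eqref{sup} and Propositions \ref{upper} and \ref{lower}, $L^2U$ is within $CM_1$ of a pluriharmonic function on this ball. Its Laplacian in the rescaled metric is bounded by $C$, and it is $CN$-Lipschitz by \eqref{lip}. So this Laplacian has $C^{1/4}$ norm at most $CN^{1/4}$. The Schauder estimate gives
$$|\ddbar U|(p)\le(\log N)^C(M_1+N^{1/4}).$$
The first estimate now follows from \eqref{initial} and Lemma \ref{symm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
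Fix a ball $\bD'\Subset\bD$ about $y_0$, and let $d(y)$ be the distance to its boundary. Suppose that $d^2\,t\,|Ric|$ is unbounded on $\pi^{-1}(\bD')\times[0,\infty)$. Choose points $(p,s)$ at which it attains its maximum over the times up to $s$, with values tending to infinity. Put $N=s|Ric|(p,s)$. Then $s$, $N$ and $Nd(p)^2$ tend to infinity, and $N\le s^{2/3}$ by Proposition \ref{rough}. By maximality, \eqref{assume} holds. Proposition \ref{improve} gives $N\le\sqrt N(\log N)^C$, which is a contradiction.

Hence $|Ric|\le C/(1+t)$ over a neighbourhood of $y_0$. Over a smaller neighbourhood, \eqref{assume} now holds at every point and every large time, with one fixed $N$. Proposition \ref{improve} gives $|Rm|\le C\log s$.

Finally, let $p$ be a singular point of the fibre over $y_0$. On $\cM$ it lies on two divisors $D_\nu$ and $D_{\nu'}$ with $\nu,\nu'\in J_l$. The holomorphic field $Z$ corresponding to $v_\nu-v_{\nu'}$ vanishes at $p$, and its linearization there has the eigenvalues $\pm1$. So $|\nabla Z|(p)\ge1$. By \eqref{gram}, \eqref{size} and Lemma \ref{linear}, $|Z|\le C/L$ on $B(p,1)$. Suppose that $|Rm|\le\delta^2L^2$ on this ball, for a fixed $\delta>0$ and large $s$. The gradient estimate for holomorphic sections on $B(p,(\delta L)^{-1})$ then gives $|\nabla Z|(p)\le C\delta$. Thus $\sup_{B(p,1)}|Rm|\ge c\log s$.

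The normalized flow is $e^{-t}\omega(e^t-1)$, so these are the three estimates of the theorem.
\end{proof}

Theorem \ref{main1} follows because $X_{can}$ is compact. Corollary \ref{main3} is the unnormalized form of the upper bounds just proved.

\end{document}
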